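\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\cN{{\mathcal N}} \def\cH{{\mathcal H}} \def\cE{{\mathcal E}}
\def\cK{{\mathcal K}} \def\cL{{\mathcal L}} \def\cM{{\mathcal M}}
\def\cP{{\mathcal P}} \def\cG{{\mathcal G}}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}} \def\dZ{{\mathbb Z}}
\def\bR{{\overline{\mathbb R}}}
\def\cmr{{\dC\setminus\dR}}
\def\wt#1{{\widetilde #1}}
\def\wh#1{{\widehat #1}}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
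\numberwithin{equation}{section}

\title[Multipliers of generalized Nevanlinna functions]
{Products of operator-valued generalized Nevanlinna functions with arbitrary scalar functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30E20, 47A56; Secondary 46C20, 47A06, 47B50}
\keywords{Generalized Nevanlinna function, Stieltjes class, Pontryagin space,
generalized pole of nonpositive type, exponential representation}

\begin{document}

\begin{abstract}
For a generalized Nevanlinna function $Q$ whose values are operators in an
arbitrary Hilbert space, all scalar functions $m$ are determined for which $mQ$
is again a generalized Nevanlinna function. No rationality or boundary
regularity is required of $m$. Every such multiplier is shown to be the product
of a rational multiplier and an exponential factor which has no effect on the
generalized poles of nonpositive type. Both factors are characterized, and the
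number of negative squares of $mQ$ is computed exactly from the rational factor
and boundary limits of $Q$.
\end{abstract}

\maketitle

\section{Introduction}
The Stieltjes functions of M.G.~Kre\u{\i}n are those Nevanlinna functions $Q$
for which $zQ(z)$ is a Nevanlinna function as well, see \cite{KK74}. After the
classes $\cN_\kappa$ of generalized Nevanlinna functions had appeared in the
work of M.G.~Kre\u{\i}n and H.~Langer \cite{KL73,KL77}, this definition was
relaxed in several ways. Negative squares were permitted for $Q$ in \cite{KL77},
and for both $Q$ and $zQ$ in \cite{Der95,KWW06}. V.A.~Derkach and M.M.~Malamud
\cite{DM91,DM97} studied operator-valued Nevanlinna functions for which the role
of $z$ is taken by rational functions attached to spectral gaps. In each case
the object is a class of the form
\[
 \cN_\kappa^{\tilde\kappa}(m;\cH)
 =\{\,Q\in\cN_\kappa(\cH):\ mQ\in\cN_{\tilde\kappa}(\cH)\,\}
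\]
with a Hilbert space $\cH$ and a special rational function $m$.

For $\cH=\dC$ and an arbitrary symmetric rational function $r$ these classes
were described by S.~Hassi and H.L.~Wietsma. According to their main result
\cite[Theorem~4.9]{HW}, $rQ$ is a generalized Nevanlinna function precisely when
the only singularities of $Q$ on the set where $r<0$ are finitely many poles.
That theorem also gives the canonical factorization of $rQ$, and thereby its
index.

Here both restrictions are removed: $\cH$ is any Hilbert space and $m$ is any
scalar function. The criterion just quoted survives neither extension. The
constant $Q=-1$ has no singularities, but $-\tan z$ has infinitely many negative
squares, and so has $z^2I_\cH$ if $\dim\cH=\infty$. The main result,
Theorem~\ref{main}, consists of three statements about a nonzero
$Q\in\cN_\kappa(\cH)$. First, a nonzero product $mQ$ is a generalized Nevanlinna
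function if and only if
\begin{equation}\label{intro1}
 m(z)=r(z)\exp\int_\dR\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)\eta(t)\,dt,
\end{equation}
where $r$ is rational, $rQ$ is a generalized Nevanlinna function, and $\eta$
vanishes where $r<0$ and lies between two bounds determined by the boundary
values of $Q$. Secondly, the rational functions $r$ with this property are
characterized; in infinite dimensions new conditions arise at the poles of $r$.
Thirdly, the index of $mQ$ is the total multiplicity of the poles of $rQ$ in
$\dC_+$ plus
\begin{equation}\label{intro2}
 \sum_{t\in\dR\cup\{\infty\}}\ \sum_{j\ge0}
 \nu\bigl(c_t\,\Theta_{t,d_t+2j+1}(Q)\bigr).
\end{equation}
Here $r(z)\sim c_t(t-z)^{d_t}$ at $t$, the linear relation $\Theta_{t,k}(Q)$ is
the limit of $(t-z)^kQ(z)$ at $t$, and $\nu$ counts its negative and infinite
eigenvalues. At infinity $t-z$ is replaced by $1/z$.

For scalar $Q$ the factorization \eqref{intro1} follows quickly from the
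canonical factorization of \cite{DLLS00,DHS99}, which is also the basic tool in
\cite{HW}, and the exponential representation of N.~Aronszajn and W.F.~Donoghue
\cite{AD}. In general the scalar argument yields a different rational factor for
each function $(Q(z)h,h)$, and the problem is to find one which serves all
$h\in\cH$. This is done in Theorem~\ref{split} by a count of negative squares at
real points.

Formula \eqref{intro2} rests on Theorem~\ref{limit}, an operator version of
H.~Langer's limit characterization \cite{L86} of the multiplicity of a
generalized pole of nonpositive type. Earlier descriptions of generalized poles
of operator functions use pole cancellation functions \cite{BL88,Lu06,BLu}, and
the weak convergence argument for Theorem~\ref{limit} is related to the one used
there. Factorizations of operator-valued generalized Nevanlinna functions are
due to A.~Luger \cite{Lu02}. For wider classes of functions, in which the index
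is allowed to be infinite, see \cite{J00,Em}.

The paper is arranged as follows. Section~\ref{sec2} lists the known facts that
are needed. Section~\ref{sec3} contains two descriptions of the multiplicities
of generalized poles of nonpositive type. Rational multipliers are treated in
Section~\ref{sec4}. In Section~\ref{sec5} arbitrary multipliers are reduced to
rational ones and the main theorem is proved. An example shows that this
reduction is impossible for matrix-valued multipliers.

\section{Preliminary results}\label{sec2}
This section fixes the notation and records standard results on operator-valued
and scalar generalized Nevanlinna functions.

\subsection{Generalized Nevanlinna functions}
Let $\cH$ be a complex Hilbert space, and let $F$ be meromorphic on $\cmr$ with
values in the bounded operators on $\cH$. It is \emph{symmetric} if
$F=F^\sharp$, where $F^\sharp(z)=F(\bar z)^*$. In that case $\sq_-F$ denotes the
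number, possibly infinite, of negative squares of the kernel
\[
 N_F(z,w)=\frac{F(z)-F(w)^*}{z-\bar w}.
\]
The classes $\cN_\kappa(\cH)$ and $\cN_{<\infty}(\cH)$ are defined by
$\sq_-F=\kappa$ and $\sq_-F<\infty$; the symbol $\cH$ is dropped if $\cH=\dC$.
The class $\cN_0(\cH)$ consists of the symmetric functions which are holomorphic
with $\IM F\ge0$ on $\dC_+$. The index $\sq_-$ is subadditive, and lower
semicontinuous under pointwise convergence. If $F_\cE$ is the compression of $F$
to a subspace $\cE$, then
\begin{equation}\label{sup}
 \sq_-F=\sup\{\,\sq_-F_\cE:\ \dim\cE<\infty\,\}.
\end{equation}
A scalar rational function is called \emph{nonnegative} if it is so on $\dR$.
For $\dim\cH<\infty$ the class $\cN_{<\infty}(\cH)$ contains all symmetric
rational functions and is closed under multiplication by nonnegative rational
functions. For $F\in\cN_{<\infty}(\cH)$ and an $\cH$-valued rational function
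$f$, in particular a constant one, the scalar function
\[
 F_f(z)=(F(z)f(z),f(\bar z))
\]
belongs to $\cN_{<\infty}$, because its kernel differs from
$(N_F(z,w)f(z),f(w))$ by a kernel of finite rank.

Put $\bR=\dR\cup\{\infty\}$, $\Lambda=\dC_+\cup\bR$, and
\[
 \ell_t(z)=t-z\quad(t\in\dR),\qquad \ell_\infty(z)=1/z.
\]
The symbol $\lim_t$ means the limit along $z=t+iy$, $y\downarrow0$, or along
$z=iy$, $y\uparrow\infty$, if $t=\infty$. The maximal dimension of a negative
subspace of an inner product space, or of the form of a selfadjoint operator, is
denoted by $\nu_-$.

The following facts belong to the realization theory of these functions and the
spectral theory in Pontryagin spaces; see \cite{KL73,KL77,HSW,IKL} and the
summary in \cite{BLu}. Each $F\in\cN_\kappa(\cH)$ has a minimal realization by a
selfadjoint relation in a Pontryagin space of negative index $\kappa$. Its
resolvent set is the domain of holomorphy of $F$, and there
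$N_F(z,w)=\gamma(w)^+\gamma(z)$ with bounded operators $\gamma(z)$ from $\cH$
into that space. The relation has a $\kappa$-dimensional nonpositive invariant
subspace with spectrum in $\Lambda$. The algebraic multiplicity
$\kappa_\lambda(F)$ of $\lambda\in\Lambda$ in this subspace depends only on $F$,
and
\begin{equation}\label{total}
 \sq_-F=\sum_{\lambda\in\Lambda}\kappa_\lambda(F).
\end{equation}
If $\kappa_\lambda(F)>0$, then $\lambda$ is a \emph{generalized pole of
nonpositive type} (GPNT). For $\lambda\in\dC_+$ the number $\kappa_\lambda(F)$
is the \emph{pole multiplicity}, that is, the rank of the block Hankel matrix of
the coefficients in the principal part of $F$ at $\lambda$.

For $t\in\dR$ the spectral projection of a small interval $\Delta$ around $t$
gives the \emph{local representation}
\begin{equation}\label{local}
 F(z)=\Gamma^+(A-z)^{-1}\Gamma+H(z),\qquad
 \Pi=\overline{\operatorname{span}}\,\{A^j\Gamma h:\ j\ge0,\ h\in\cH\}.
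\end{equation}
Here $H$ is holomorphic at $t$, $(\Pi,[\cdot,\cdot])$ is a Pontryagin space with
$\nu_-(\Pi)=\kappa_t(F)$, $\Gamma:\cH\to\Pi$ is bounded, and $A$ is a bounded
selfadjoint operator whose spectrum consists of singularities of $F$ in
$\overline\Delta$. Moreover, $A$ has a nonpositive invariant subspace $\cL$ of
dimension $\kappa_t(F)$ on which $A-t$ is nilpotent. Its orthogonal companion
$\cL^{[\perp]}$ is nonnegative, has codimension $\kappa_t(F)$, and is invariant
under $A$ and its resolvent.

The multiplicities are carried along by the M\"obius automorphisms of $\dC_+$
and by the reflection $F(z)\mapsto-F(-z)$. Accordingly, local statements will be
proved for finite points only; the point $\infty$ is reached by $z\mapsto-1/z$.

\subsection{Scalar functions and their phases}
For real $\theta\in L^\infty(\dR)$ put
\[
 e_\theta(z)=\exp\int_\dR\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)\theta(t)\,dt,
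 \qquad z\in\cmr.
\]
This function is symmetric, and the imaginary part of the exponent has the
boundary values $\pi\theta$ from $\dC_+$. Relations between elements of
$L^\infty(\dR)$ are understood almost everywhere. A \emph{step function} is
always integer-valued with finitely many jumps. Following the argument of a
rational function along $\dR$, one sees that $e_s$ is rational if and only if
$s$ is a step function. Then $e_s$ has the sign $(-1)^s$ on $\dR$, and its pole
order at $t\in\dR$ is $s(t+)-s(t-)$, a negative value indicating a zero.

By \cite{AD} the nonzero functions in $\cN_0$ are exactly the functions $Ce_\xi$
with $C>0$ and $0\le\xi\le1$. Hence the canonical factorization of
\cite{DLLS00,DHS99} can be stated as follows: a function $q\not\equiv0$ belongs
to $\cN_{<\infty}$ if and only if
\begin{equation}\label{canon}
 q=\phi\,e_\xi,\qquad \phi\ \text{nonnegative rational},\quad 0\le\xi\le1.
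\end{equation}
The factors are unique. The poles of $\phi$ in $\Lambda$ are the GPNT's of $q$;
their order is $\kappa_\lambda(q)$ in $\dC_+$ and $2\kappa_\lambda(q)$ in $\bR$.
The function $\xi=\xi[q]$ is called the \emph{phase} of $q$. For almost every
$t$ the value $q(t+i0)$ is finite and nonzero, with argument $\pi\xi(t)$.

By \cite{L86}, for $t\in\bR$ the number $\kappa_t(q)$ is the least $k\ge0$ for
which $\lim_t\ell_t^{2k+1}q$ is finite and nonnegative. In particular,
\begin{equation}\label{test}
 \kappa_t(q)=0\quad\Longleftrightarrow\quad{\lim}_t\,\ell_tq\in[0,\infty).
\end{equation}
Finally, an isolated singularity of $F\in\cN_\kappa(\cH)$ in $\bR$ is a pole of
order at most $2\kappa+1$, since by \eqref{canon} this is true for every $F_h$,
$h\in\cH$.

\section{Multiplicities of generalized poles of nonpositive type}\label{sec3}
The numbers $\kappa_t(F)$ are expressed first through the scalar functions $F_f$
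and then through limits of $F$ itself.

\subsection{Reduction to scalar functions}
For $t\in\bR$ let $\cP_t$ be the space of polynomials in $\ell_t$ with
coefficients in $\cH$.

\begin{lemma}\label{codim}
Let $F\in\cN_{<\infty}(\cH)$ and $t\in\bR$. Then $\kappa_t(F)$ is the least
codimension of a linear subspace $\cM\subset\cP_t$ such that $\kappa_t(F_f)=0$
for all $f\in\cM$.
\end{lemma}

\begin{proof}
Take $t=0$, use \eqref{local}, and put $k=\kappa_0(F)$. For $f=\sum z^jf_j$ let
$Xf=\sum A^j\Gamma f_j$, and for $x\in\Pi$ let $g_x(z)=[(A-z)^{-1}x,x]$. Since
$(z^j-A^j)(A-z)^{-1}$ is a polynomial in $z$, the difference $F_f-g_{Xf}$ is
holomorphic at $0$. If $x\in\cL^{[\perp]}$, then $g_x\in\cN_0$. Therefore
$\cM=X^{-1}(\cL^{[\perp]})$ has the required property by \eqref{test}, and its
codimension is at most $k$.

Conversely, let $\cM$ have the required property. For every $x\in\Pi$ one has
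$A^kx\in\cL^{[\perp]}$, so that $z^{2k}g_x$ is the sum of the Nevanlinna
function $g_{A^kx}$ and a polynomial. Moreover, $g_x$ is holomorphic at
$\infty$. Thus $g_x\in\cN_{<\infty}$ has no GPNT other than $0$. For $x=Xf$ with
$f\in\cM$ it follows that $g_x\in\cN_0$, and hence
$[x,x]=-\lim_\infty zg_x(z)\ge0$. The range of $X$ is dense, so it contains a
$k$-dimensional negative subspace. Consequently $\cM$ has codimension at least
$k$.
\end{proof}

\begin{corollary}\label{compare}
Let $F\in\cN_{<\infty}(\cH)$.
\begin{enumerate}
\item[(i)] $\kappa_\lambda(F_\cE)\le\kappa_\lambda(F)$ for every closed subspace
$\cE$ and every $\lambda\in\Lambda$.
\item[(ii)] Let $G\in\cN_{<\infty}(\cH)$, and let $a$ be a scalar function
holomorphic at $t\in\bR$ with $a(t)\ge0$. If $G-aF$ is holomorphic at $t$, then
$\kappa_t(G)\le\kappa_t(F)$.
\item[(iii)] $F_h\in\cN_0$ for all $h$ in some closed subspace of finite
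codimension.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\lambda\in\dC_+$ part (i) is an inequality between ranks. The rest of (i),
and (ii), follow from Lemma~\ref{codim} and \eqref{test}. For (iii) require that
$\Gamma h\in\cL^{[\perp]}$ in the local representation at each GPNT in $\bR$,
and that $h$ be annihilated by the principal parts at the poles in $\dC_+$. Then
$F_h$ has no GPNT.
\end{proof}

\begin{lemma}\label{finite}
Let $\dim\cH<\infty$, and let $F$ be symmetric with $F_h\in\cN_{<\infty}$ for
all $h\in\cH$. Assume that the GPNT's of all $F_h$ lie in one finite set
$Z\subset\Lambda$ and have multiplicities at most $k$. Then
$F\in\cN_{<\infty}(\cH)$.
\end{lemma}

\begin{proof}
Choose $z_0\in\dC_+\setminus Z$ and a rational function $\psi\not\equiv0$ which
has no pole on the sphere except $z_0$ and vanishes to order at least $k+1$ on
$Z$. Let $\phi=\psi\psi^\sharp$, and let $P$ be the sum of the principal parts
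of $\phi F$ at $z_0$ and $\bar z_0$. Each $(\phi F-P)_h$ lies in
$\cN_{<\infty}$, has no nonreal poles, and satisfies the limit condition in
\eqref{test} at all $t\in\bR$. Hence $\phi F-P\in\cN_0(\cH)$. Now add $P$ and
multiply by $1/\phi$.
\end{proof}

The next statement is an operator version of the argument in
\cite[Lemma~4.2]{HW}.

\begin{lemma}\label{gap}
Let $F,mF\in\cN_{<\infty}(\cH)$, where the symmetric scalar function $m$ is
holomorphic and negative at $t\in\bR$. If $\kappa_t(F)=\kappa_t(mF)=0$, then $F$
is holomorphic at $t$.
\end{lemma}

\begin{proof}
The local representations of $F$ and $mF$ act in Hilbert spaces. Let $E$ and
$\wt E$ be the corresponding spectral measures. On an open interval around $t$
the Stieltjes inversion formula gives
$d\|\wt E\wt\Gamma h\|^2=m\,d\|E\Gamma h\|^2$ for all $h\in\cH$. Since $m<0$
near $t$, the measure $E(\cdot)\Gamma$ vanishes near $t$.
\end{proof}

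\subsection{A limit formula}
For an operator function $T$ and $t\in\bR$ let $\Lim_tT$ be the \emph{graph
limit}. It consists of all pairs $\{h,h'\}$ for which there are vectors $h(z)$
with $\lim_th(z)=h$ and $\lim_tT(z)h(z)=h'$ in norm. Define
\[
 \Theta_{t,k}(F)=\Lim_t\,\ell_t^{\,k}F,\qquad k\in\dZ.
\]
For a selfadjoint relation $\Theta$ in $\cH$ with operator part $\Theta_o$ put
\[
 \nu(\Theta)=\dim\mul\Theta+\nu_-(\Theta_o).
\]

\begin{theorem}\label{limit}
Let $F\in\cN_{<\infty}(\cH)$ and $t\in\bR$. Then the relations
$\Theta_{t,2j+1}(F)$, $j\ge0$, are selfadjoint with bounded operator parts, and
\begin{equation}\label{limitf}
 \kappa_t(F)=\sum_{j\ge0}\nu\bigl(\Theta_{t,2j+1}(F)\bigr).
\end{equation}
Moreover, $\lim_t(\ell_t^{2j+1}F+c)^{-1}=(\Theta_{t,2j+1}(F)+c)^{-1}$ strongly
for all large $c>0$.
\end{theorem}

\begin{proof}
Take $t=0$ and use \eqref{local}.

\emph{Step 1.} Let $\cK=\ker A$. By minimality $\Gamma^+$ is injective on $\cK$.
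Write $\cK=\cK_0\,[\dotplus]\,\cK_1$, where $\cK_0$ is the finite-dimensional
isotropic part and $\cK_1$ is closed and nondegenerate. Let $P$ be the
orthogonal projection in $\Pi$ onto $\cK_1$, and let $\cG=\Gamma^+\cK_0$. Define
\[
\begin{split}
 \Theta&=\{\,\{h,\Gamma^+x\}:\ x\in\cK,\ x-\Gamma h\in\cK^{[\perp]}\,\}\\
       &=\{\,\{h,\Gamma^+P\Gamma h+g\}:\ h\in\cG^\perp,\ g\in\cG\,\}.
\end{split}
\]
The second expression shows that $\Theta$ is selfadjoint, that
$\mul\Theta=\cG$, and that $\Theta_o$ is bounded with the form
$[P\Gamma h,P\Gamma h]$, $h\in\cG^\perp$. If $x\in\cK_1$ is orthogonal to
$P\Gamma(\cG^\perp)$, then $\Gamma^+x\in\cG$, so $x\in\cK_0$ by injectivity, and
$x=0$. Hence $P\Gamma(\cG^\perp)$ is dense in $\cK_1$. As
$\cK^{[\perp]}=\overline{\ran A}$, this yields
\begin{equation}\label{drop}
 \nu(\Theta)=\dim\cK_0+\nu_-(\cK_1)=\nu_-(\Pi)-\nu_-(\overline{\ran A}).
\end{equation}

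\emph{Step 2.} Fix $c>\|\Theta_o\|$ and put $T(y)=-iyF(iy)$ for small real
$y\ne0$. With $h\in\cH$ associate $x=-iy(A-iy)^{-1}\Gamma h$ and $g=(T(y)+c)h$.
Then
\begin{equation}\label{system}
 Ax=iy(x-\Gamma h),\qquad g=\Gamma^+x+ch-iyH(iy)h.
\end{equation}
Since $[Ax,x]$ is real, $[x,x]=\RE(\Gamma^+x,h)$, and therefore
\begin{equation}\label{energy}
 [x,x]+c\|h\|^2=\RE(g,h)+O(|y|)\|h\|^2.
\end{equation}
Consider such data $y_n,h_n,x_n,g_n$ with $y_n\to0$, $g_n\to g$ in norm, and
$(x_n,h_n)\to(x,h)$ weakly. By \eqref{system},
\[
 x\in\cK,\qquad x-\Gamma h\in\cK^{[\perp]},\qquad g=\Gamma^+x+ch.
\]
Thus $h=(\Theta+c)^{-1}g$ and $[x,x]+c\|h\|^2=(g,h)$. By \eqref{energy} the last
number is the limit of $[x_n,x_n]+c\|h_n\|^2$. In a Pontryagin space weak
convergence together with convergence of the inner squares implies norm
convergence, because the negative components converge in norm. Hence
$(x_n,h_n)\to(x,h)$ in norm.

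If $g=0$, then $h=0$ and $\Gamma^+x=0$, so $x=0$. Applied to normalized
sequences, this proves an estimate $\|x\|+\|h\|\le C\|g\|$ for the solutions of
\eqref{system}, uniformly for small $|y|$. Since $T(y)^*=T(-y)$, the operators
$T(y)+c$ have uniformly bounded, everywhere defined inverses. Taking $g_n=g$
fixed now gives $(T(y)+c)^{-1}\to(\Theta+c)^{-1}$ strongly. It follows that
$\Theta_{0,1}(F)=\Theta$.

\emph{Step 3.} Steps 1 and 2 used only the two identities in \eqref{local}. Up
to a function holomorphic at $0$, $z^{2j}F(z)$ equals
$(A^j\Gamma)^+(A-z)^{-1}A^j\Gamma$. Hence it has a representation of the form
\eqref{local} in the quotient of $\overline{\ran A^j}$ by its isotropic part.
This proves the assertions about $\Theta_{0,2j+1}(F)$, and \eqref{drop} becomes
\[
 \nu\bigl(\Theta_{0,2j+1}(F)\bigr)
 =\nu_-(\overline{\ran A^j})-\nu_-(\overline{\ran A^{j+1}}).
\]
For $j\ge\kappa_0(F)$ the space $\overline{\ran A^j}\subset\cL^{[\perp]}$ is
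nonnegative. Summation over $j$ gives \eqref{limitf}.
\end{proof}

\begin{remark}\label{eigen}
If $\dim\cH<\infty$, the resolvents converge in norm. The $j$-th term of
\eqref{limitf} is then the number of eigenvalues of the matrix
$\ell_t(z)^{2j+1}F(z)$ which tend to infinity or to a negative number.
\end{remark}

\section{The case of symmetric rational multipliers}\label{sec4}
In this section the criterion of \cite[Theorem~4.9]{HW} is extended to operator
functions. For a symmetric scalar rational function $r\not\equiv0$ and
$t\in\bR$, define $d_t\in\dZ$ and $c_t\in\dR\setminus\{0\}$ by
\[
 r(z)=\ell_t(z)^{d_t}(c_t+o(1)),\quad z\to t,
\]
and put $D_-(r)=\{t\in\bR:-\infty<r(t)<0\}$. A function $Q$ is said to have
\emph{finite rank} if $\bigcap_z\ker Q(z)$ has finite codimension. For symmetric
$Q$ this means that $Q=Q_\cE\oplus0$ with $\dim\cE<\infty$.

\begin{theorem}\label{rational}
Let $Q\in\cN_\kappa(\cH)$, and let $r\not\equiv0$ be a symmetric scalar rational
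function. Then $rQ\in\cN_{<\infty}(\cH)$ if and only if the following two
conditions hold.
\begin{enumerate}
\item[(R1)] $Q$ is holomorphic on $D_-(r)$ apart from finitely many poles, and
the coefficients of its principal parts at these poles have finite rank.
\item[(R2)] Either $Q$ has finite rank, or every pole $b$ of $r$ lies in $\bR$
and is of one of the following kinds:
\begin{enumerate}
\item[(a)] $b$ is simple, and $\nu_-(c_bQ(x))$ stays bounded as $x\to b$ in
$D_-(r)$;
\item[(b)] $b$ is double, $c_b<0$, and in the Laurent expansion
$Q=\sum_jC_j\ell_b^{\,j}$ the coefficients $C_j$ with $j\le0$ have finite rank.
\end{enumerate}
\end{enumerate}
\end{theorem}

In case (b) a punctured neighborhood of $b$ in $\bR$ lies in $D_-(r)$, so that
$Q$ is meromorphic at $b$ by (R1).

\begin{proof}
\emph{Necessity.} Note first that a bounded operator whose quadratic form
vanishes on a closed subspace of finite codimension has finite rank, since it
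maps that subspace into its orthogonal complement.

Let $rQ\in\cN_{<\infty}(\cH)$. By Corollary~\ref{compare}(iii) there is a closed
subspace $\cH_0$ of finite codimension such that $Q_h,rQ_h\in\cN_0$ for
$h\in\cH_0$. By Lemma~\ref{gap}, $Q$ has only finitely many singularities on
$D_-(r)$, which are therefore poles, while $Q_h$ has none for $h\in\cH_0$. This
proves (R1).

Suppose that $Q_h\equiv0$ for all $h\in\cH_0$, and fix a point of holomorphy
$z_0\in\dC_+$. Then $Q(z_0)$ has finite rank, and $\gamma(z_0)\cH_0$ is neutral,
hence finite-dimensional. So $Q(z_0)h=0$ and $\gamma(z_0)h=0$ on a subspace of
finite codimension. On it $N_Q(z_0,w)h=0$, and thus $Q(\bar w)h=0$, for all $w$.
Hence $Q$ has finite rank.

For (R2) one may therefore assume that $Q_h\not\equiv0$ for some $h\in\cH_0$.
One may also assume that $r$ is not constant and, after a M\"obius
transformation, that $r(\infty)$ is finite. For each such $h$,
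\[
 r=Ce_s,\qquad C>0,\qquad s=\xi[rQ_h]-\xi[Q_h].
\]
Hence $r$ has no nonreal poles, and $s$ is a nonconstant step function with
values in $\{-1,0,1\}$. As $r$ determines $s$ up to an even constant, $s$ is
independent of $h$. Where $s=1$ one has $\xi[Q_h]=0$, and where $s=-1$ one has
$\xi[Q_h]=1$. Thus $s(x)Q_h(x)\ge0$ on $D_-(r)\cap\dR$ for all $h\in\cH_0$.

At a pole $b$ of $r$ the function $s$ jumps upwards, and $c_b$ has the sign
$(-1)^{s(b-)}$. If the jump is from $0$ to $1$ or from $-1$ to $0$, then $b$ is
simple and the form of $c_bQ(x)$ is nonnegative on $\cH_0$ for $x\in D_-(r)$
near $b$. This gives (a). If the jump is from $-1$ to $1$, then $b$ is double
and $c_b<0$. For $h\in\cH_0$ the Nevanlinna function $rQ_h$ has at most a simple
pole at $b$, so $(C_jh,h)=0$ for $j\le0$. This gives (b).

\emph{Sufficiency, Step 1.} Assume (R1). Write $r=\phi e_s$, where $s$ is the
indicator of $D_-(r)\cap\dR$ and $\phi$ is nonnegative rational. Let
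$Q_h=\phi_he_\xi\not\equiv0$ be as in \eqref{canon}. On $D_-(r)$ the Nevanlinna
function $e_\xi$ has finitely many poles and is real and monotone between them.
So $s\xi$ is a step function, and
\[
 rQ_h=(\phi\,\phi_h\,e_{2s\xi})\,e_{\xi+s-2s\xi}
\]
belongs to $\cN_{<\infty}$ by \eqref{canon}.

Let $Z\subset\Lambda$ consist of the GPNT's of $Q$, the poles of $r$, and the
poles of $Q$ in $D_-(r)$. By the scalar limit criterion all GPNT's of $rQ_h$ lie
in $Z$, with multiplicities at most $\kappa+\deg r+1$. Lemma~\ref{finite} shows
that $rQ_\cE\in\cN_{<\infty}(\cE)$ whenever $\dim\cE<\infty$. This settles the
case where $Q$ has finite rank.

\emph{Step 2.} Assume also the second alternative in (R2). By \eqref{sup} it
suffices to bound $\sq_-(rQ_\cE)$ independently of $\cE$. If $t\in\bR$ and
$0\le r(t)<\infty$, then $\kappa_t(rQ_\cE)\le\kappa_t(Q)$ by
Corollary~\ref{compare}. It follows that all GPNT's of $rQ_\cE$ lie in $Z$. By
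\eqref{total} it remains to bound the multiplicities at the other points of $Z$.

At a pole of $Q$ in $\dC_+$ the pole multiplicity of $rQ$ is finite and gives a
bound. Next let $b$ be a pole of $Q$ in $D_-(r)$ or a double pole of $r$, and
let $P$ be the principal part of $rQ$ at $b$. Corollary~\ref{compare} gives
$\kappa_b(rQ_\cE)\le\kappa_b(P_\cE)\le\sq_-P$. In the first case $P$ has finite
rank. In the second case $P-c_bC_1/\ell_b$ has finite rank. Moreover, on a
subspace of finite codimension $Q_h$ is a Nevanlinna function holomorphic at
$b$, so that $(C_1h,h)=-Q_h'(b)\le0$. Thus $\nu_-(c_bC_1)<\infty$. In both cases
$\sq_-P<\infty$.

Finally, let $b$ be a simple pole of $r$. One may take $b=0$ and, passing to
$-Q(-z)$ and $r(-z)$ if necessary, $c_b>0$. Then $Q$ is holomorphic and
$\nu_-(Q(x))\le N$ on an interval $(0,\delta)$. Choose the local representation
\eqref{local} of $Q$ with $\sigma(A)\subset(-\infty,0]$, and put
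\[
 G_x(z)=\frac{\Gamma^+(A-z)^{-1}\Gamma+H(x)}{x-z}
\]
for small $x\ge0$. For $x>0$ the resolvent identity gives
\[
 G_x(z)=\Gamma^+(x-A)^{-1/2}(A-z)^{-1}(x-A)^{-1/2}\Gamma+\frac{Q(x)}{x-z},
\]
where the selfadjoint operator $(x-A)^{-1/2}$ is defined by the Riesz--Dunford
calculus. Hence $\sq_-G_x\le\kappa+N$, and letting $x\downarrow0$ gives
$\sq_-G_0\le\kappa+N$. The function $a(z)=-zr(z)$ is holomorphic and positive at
$0$, and $rQ-aG_0$ is holomorphic at $0$. By Corollary~\ref{compare},
$\kappa_0(rQ_\cE)\le\kappa+N$.
\end{proof}

\section{The case of arbitrary multipliers}\label{sec5}
A family of multipliers is singled out which leave all multiplicities unchanged.
Then every multiplier is shown to be rational up to a factor from this family.

\subsection{Multipliers which preserve the index}
\begin{definition}
Let $F\in\cN_{<\infty}(\cH)$, $F\not\equiv0$. A real function
$\eta\in L^\infty(\dR)$ is \emph{admissible} for $F$ if
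\[
 0\le\xi[F_h]+\eta\le1\qquad\text{for every $h\in\cH$ with }F_h\not\equiv0.
\]
\end{definition}

Equivalently, $-\xi_-\le\eta\le1-\xi_+$, where $\xi_-$ and $\xi_+$ are the
infimum and the supremum of the phases $\xi[F_h]$ in the lattice
$L^\infty(\dR)$. For a matrix function, $\pi\xi_\pm(t)$ are the angles which
bound the numerical range of $F(t+i0)$.

\begin{proposition}\label{invariance}
Let $\eta$ be admissible for $F\in\cN_\kappa(\cH)$. Then
$e_\eta F\in\cN_\kappa(\cH)$, and $\kappa_\lambda(e_\eta F)=\kappa_\lambda(F)$
for all $\lambda\in\Lambda$. For every $\cH$-valued rational function $f$ with
$F_f\not\equiv0$, the functions $F_f$ and $e_\eta F_f$ have the same rational
factor in \eqref{canon}.
\end{proposition}

\begin{proof}
The values of $f$ lie in a finite-dimensional subspace $\cE$. For almost every
$t$ the matrix $F_\cE(t+i0)$ exists, and $F_h(t+i0)$ belongs to the closed
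sector
\[
 \{\,\rho e^{i\pi u}:\ \rho\ge0,\ 0\le u\le1,\ 0\le u+\eta(t)\le1\,\}
\]
for all $h$ in a countable dense subset of $\cE$. By continuity this holds for
all $h\in\cE$, and in particular for $h=f(t)$. Thus, if $F_f=\phi e_\xi$, then
$0\le\xi+\eta\le1$, and $e_\eta F_f=\phi e_{\xi+\eta}$ is again of the form
\eqref{canon}. This proves the last assertion, and shows that $F_f$ and
$e_\eta F_f$ have the same multiplicities.

Once it is known that $e_\eta F\in\cN_{<\infty}(\cH)$, the multiplicities of $F$
and $e_\eta F$ agree on $\bR$ by Lemma~\ref{codim}. They agree on $\dC_+$
because $e_\eta$ is holomorphic and nonzero there. The indices then agree by
\eqref{total}. For $\dim\cH<\infty$ the required inclusion follows from
Lemma~\ref{finite} and Corollary~\ref{compare}(i). In general, therefore,
$\sq_-(e_\eta F_\cE)=\sq_-F_\cE$ for all finite-dimensional $\cE$, and the
inclusion follows from \eqref{sup}.
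\end{proof}

\subsection{Factorization of multipliers}
If $Q\not\equiv0$ and $mQ$ are generalized Nevanlinna functions, then
$m=(mQ)_h/Q_h$ for some $h$. Hence it is no restriction to suppose, as is done
from now on, that $m$ is symmetric and meromorphic on $\cmr$.

\begin{theorem}\label{split}
Let $Q\in\cN_\kappa(\cH)$ and $\wt Q=mQ\in\cN_{\tilde\kappa}(\cH)$, with
$\wt Q\not\equiv0$. Then $m=re_\eta$, where $r$ is a symmetric rational
function, $\eta$ is admissible for $Q$ and vanishes on $D_-(r)$, and
$rQ\in\cN_{\tilde\kappa}(\cH)$.
\end{theorem}

\begin{proof}
\emph{Step 1.} For $Q_h\not\equiv0$ write $Q_h=\phi_he_{\xi_h}$ and
$\wt Q_h=\wt\phi_he_{\tilde\xi_h}$ as in \eqref{canon}. One such vector gives a
representation $m=\phi e_\theta$ with $\phi$ nonnegative rational and
$|\theta|\le1$, which is kept fixed. For every $h$ with $Q_h\not\equiv0$ the
function
\begin{equation}\label{quot}
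 e_{\theta+\xi_h-\tilde\xi_h}=\frac{\wt\phi_h}{\phi\,\phi_h}
\end{equation}
is nonnegative rational. Hence
\[
 \theta+\xi_h-\tilde\xi_h=2k_h
\]
with a step function $k_h$. Its values lie in $\{-1,0,1\}$, and
\begin{equation}\label{kh}
 k_h=1\iff\theta=1,\ \xi_h=1;\qquad k_h=-1\iff\theta=-1,\ \xi_h=0.
\end{equation}
Let $U_\pm$ be the largest open subset of $\dR$ on which $\theta=\pm1$ almost
everywhere. A component of $U_+$ or $U_-$ is called \emph{exceptional} if some
$k_h$ is nonzero on a subinterval of it. By \eqref{kh}, every $k_h$ vanishes
almost everywhere outside the union $B$ of the exceptional components. Steps 2
and 3 show that there are only finitely many of these. It is enough to treat
$U_+$, since the passage to $-Q(-z)$ and $m(-z)$ replaces $\theta(t)$ and
$k_h(t)$ by $-\theta(-t)$ and $-k_h(-t)$.

\emph{Step 2.} Discard the components of $U_+$ which are unbounded, or whose
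closure contains a zero or pole of $\phi$ or a GPNT of $Q$ or $\wt Q$. These are
finite in number. Let $J=(a,b)$ be any other component. Then $m$ is holomorphic
and negative on $J$, so $Q$ is holomorphic on $J$ by Lemma~\ref{gap}. The claim
is that
\begin{equation}\label{left}
 0\le\lim_{x\downarrow a}Q_h(x)<\infty,\qquad h\in\cH.
\end{equation}
Since $\kappa_a(Q_h)=0$, near $a$ the function $Q_h$ is the sum of a holomorphic
function and a Nevanlinna function which is holomorphic to the right of $a$.
Hence the limit exists in $[-\infty,\infty)$. Suppose that it is negative. By
\eqref{kh}, $k_h=1$ immediately to the right of $a$. This cannot also hold
immediately to the left, since $a\notin U_+$. So $k_h$ jumps upwards at $a$, and
the function \eqref{quot} has a pole there. Neither $\wt\phi_h$ nor $1/\phi$ has
a pole at $a$. Therefore $\phi_h$ has a zero at $a$, of order at least two. The
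Nevanlinna function $e_{\xi_h}$ is holomorphic to the right of $a$, and its
integral representation gives $e_{\xi_h}(x)=O(1/(x-a))$ as $x\downarrow a$. Thus
$Q_h(x)\to0$, a contradiction. This proves \eqref{left}.

\emph{Step 3.} Let $J_i=(a_i,b_i)$, $1\le i\le N$, be distinct exceptional
components of $U_+$ which have not been discarded. By \eqref{kh} there are
$h_i\in\cH$ and $y_i\in J_i$ with $Q_{h_i}(y_i)<0$. Let $\cE$ be the span of
$h_1,\dots,h_N$. By \eqref{left} and polarization, $Q_\cE(x)$ tends to a
nonnegative matrix as $x\downarrow a_i$.

By Rellich's theorem \cite[Section~II.6]{Kato}, the eigenvalues and orthonormal
eigenvectors of the Hermitian matrices $Q_\cE(x)$ can be chosen real analytic on
$J_i$. One eigenvalue branch $\mu_i$ satisfies
\[
 \mu_i(y_i)<0\le\liminf_{x\downarrow a_i}\mu_i(x).
\]
The critical values of these $N$ functions form a countable set. Choose
$\varepsilon$ with $0<\varepsilon<\min_i|\mu_i(y_i)|$ such that $-\varepsilon$
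is not in this set. Let $x_i$ be the smallest point of $J_i$ with
$\mu_i(x_i)=-\varepsilon$, and let $g_i\in\cE$ be the corresponding unit
eigenvector. The kernel $N_Q$ extends continuously to real points of holomorphy,
and
\[
\begin{split}
 (N_Q(x_i,x_i)g_i,g_i)&=(Q_\cE'(x_i)g_i,g_i)=\mu_i'(x_i)<0,\\
 (N_Q(x_i,x_j)g_i,g_j)
 &=\frac{(Q_\cE(x_i)g_i,g_j)-(g_i,Q_\cE(x_j)g_j)}{x_i-x_j}=0,\qquad i\ne j.
\end{split}
\]
This $N\times N$ matrix is negative definite, so $N\le\kappa$.

\emph{Step 4.} It follows that $s=\theta\mathbf 1_B$ is a step function. Put
$r=\phi e_s$ and $\eta=\theta-s$. Then $m=re_\eta$, the function $r$ is
symmetric and rational, and $D_-(r)$ differs from $B$ by a finite set. On $B$
one has $\eta=0$, and outside $B$ one has $\xi_h+\eta=\tilde\xi_h$ for every $h$
with $Q_h\not\equiv0$. Hence $\eta$ is admissible for $Q$, and $-\eta$ is
admissible for $\wt Q$. By Proposition~\ref{invariance},
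$rQ=e_{-\eta}\wt Q\in\cN_{\tilde\kappa}(\cH)$.
\end{proof}

\subsection{Characterization of the classes $\cN_\kappa^{\tilde\kappa}(m;\cH)$}
The preceding results combine into the main theorem.

\begin{theorem}\label{main}
Let $\cH$ be a Hilbert space, let $Q\in\cN_\kappa(\cH)$, $Q\not\equiv0$, and let
$m\not\equiv0$ be a symmetric scalar meromorphic function on $\cmr$. Then the
following are equivalent:
\begin{enumerate}
\item[(i)] $mQ\in\cN_{\tilde\kappa}(\cH)$ for some $\tilde\kappa<\infty$;
\item[(ii)] $m=re_\eta$, where $r$ is a symmetric rational function satisfying
{\rm(R1)} and {\rm(R2)}, and $\eta$ is admissible for $Q$ and vanishes almost
everywhere on $D_-(r)$.
\end{enumerate}
For every factorization as in {\rm(ii)} the following statements hold.
\begin{enumerate}
\item[(A)] For $\lambda\in\dC_+$ the number $\kappa_\lambda(mQ)$ is the pole
multiplicity of $rQ$ at $\lambda$. For $t\in\bR$,
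\begin{equation}\label{index}
 \kappa_t(mQ)=\sum_{j\ge0}\nu\bigl(c_t\,\Theta_{t,d_t+2j+1}(Q)\bigr),
\end{equation}
where all the relations that occur are selfadjoint. The index $\tilde\kappa$ is
the sum of these multiplicities.
\item[(B)] A rational operator function $R$ satisfies
$R^\sharp(mQ)R\in\cN_0(\cH)$ if and only if $R^\sharp(rQ)R\in\cN_0(\cH)$. If
$\cH=\dC$ and $rQ=\wt\phi\,\wt Q_0$ is the canonical factorization, then that of
$mQ$ is $\wt\phi\cdot(e_\eta\wt Q_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) Apply Theorem~\ref{split} and then
Theorem~\ref{rational}.

(ii) $\Rightarrow$ (i) By Theorem~\ref{rational}, $rQ\in\cN_{<\infty}(\cH)$.
Where $r>0$ the phases of $Q_h$ and $rQ_h$ coincide, and where $r<0$ one has
$\eta=0$. Hence $\eta$ is admissible for $rQ$. Proposition~\ref{invariance}
gives (i), together with $\kappa_\lambda(mQ)=\kappa_\lambda(rQ)$ for all
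$\lambda\in\Lambda$.

The definition of the graph limit shows that
$\Theta_{t,2j+1}(rQ)=c_t\Theta_{t,d_t+2j+1}(Q)$. So (A) follows from
Theorem~\ref{limit} and \eqref{total}. Since $(R^\sharp FR)_h=F_{Rh}$, part (B)
follows from the last assertion of Proposition~\ref{invariance} with $F=rQ$.
\end{proof}

Condition (R2) is void when $\dim\cH<\infty$, and \eqref{index} is then a count
of eigenvalues, see Remark~\ref{eigen}. For ordinary Nevanlinna matrix functions
the count can be carried out in closed form.

\begin{corollary}\label{closed}
Let $Q\in\cN_0(\dC^n)$ with $\det Q\not\equiv0$, and let $m=re_\eta$ be as in
Theorem~{\rm\ref{main}(ii)}. Let $M_t=\lim_t\ell_tQ$ and
$\wh M_t=-\lim_t\ell_tQ^{-1}$ be the point masses of $Q$ and $-Q^{-1}$ at
$t\in\bR$. Then a pole of $r$ of order $p$ in $\dC_+$ contributes $np$ to
$\sq_-(mQ)$, and for $t\in\bR$
\[
 \kappa_t(mQ)=
 \begin{cases}
  \rank M_t, & t\in D_-(r),\\
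  np, & d_t=-2p<0,\ c_t>0,\\
  np+\rank M_t-\rank\wh M_t, & d_t=-2p<0,\ c_t<0,\\
  np+\nu(c_t\Theta_{t,0}(Q)), & d_t=-2p-1<0.
 \end{cases}
\]
There are no other contributions.
\end{corollary}

\begin{proof}
The matrices $Q(z)$ are invertible on $\dC_+$, $-Q^{-1}\in\cN_0(\dC^n)$, and
$M_t,\wh M_t\ge0$. Graph limits commute with inversion. Hence $\Theta_{t,k}(Q)$
equals $0$ for $k\ge2$, $M_t$ for $k=1$, the relation $-\wh M_t^{-1}$ for
$k=-1$, and $\{0\}\times\dC^n$ for $k\le-2$. Insert these in \eqref{index}.
\end{proof}

\begin{remark}\label{check}
Condition (ii) can be tested directly on the argument of $m$. It requires that
$m=\phi e_\theta$ with $\phi$ nonnegative rational and $\theta$ bounded. Once
such a representation is fixed, the only candidates are $r=\phi e_s$ and
$\eta=\theta-s$ with a step function $s$. The conditions on $\eta$ say that
$\theta=s$ where $s$ is odd, and that $s-\xi_-\le\theta\le s+1-\xi_+$ where $s$
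is even.
\end{remark}

\begin{example}
Let $\dim\cH<\infty$ and $m(z)=\tan z$. Then $m=Ce_\theta$, where $\theta$ is
the indicator of the union of the intervals $I_j=(j\pi-\pi/2,j\pi)$, $j\in\dZ$.
In Remark~\ref{check} the function $s$ must vanish near $\pm\infty$. Together
with Lemma~\ref{gap}, this shows that $mQ\in\cN_{<\infty}(\cH)$ is possible only
if $Q$ is holomorphic on $\bigcup_jI_j$ apart from finitely many poles, and
$Q(x)\ge0$ on all but finitely many $I_j$. These conditions are also sufficient:
take for $s$ the indicator of the finitely many remaining intervals.
\end{example}

The last example shows that Theorem~\ref{split} has no counterpart for
matrix-valued multipliers, even if the rational factor is allowed to be
matrix-valued.

\begin{example}
With the principal branches, let
\[
 Q(z)=\begin{pmatrix}\sqrt z&1\\1&-\log(-z)\end{pmatrix},\qquad
 \wt Q(z)=Q(z)+\begin{pmatrix}(z-1)^{-1}&0\\0&0\end{pmatrix}.
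\]
Then $Q\in\cN_0(\dC^2)$ is invertible on $\cmr$, and $M=\wt QQ^{-1}$ satisfies
$MQ\in\cN_1(\dC^2)$. On the other hand, let $R\not\equiv0$ be a rational matrix
function with $RQ\in\cN_{<\infty}(\dC^2)$. Then $RQ=QR^\sharp$. The functions
$1$, $\sqrt z$, $\log(-z)$ are linearly independent over the rational functions,
and comparison of coefficients gives $R=rI$ with $r=r^\sharp$. Every real point
is a singularity of $Q$, so $r$ is nonnegative by (R1). By
Corollary~\ref{closed}, $\sq_-(RQ)$ is even. Thus no rational multiplier
produces the index of $MQ$.
\end{example}

\end{document}
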